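\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={6.6in,9in}]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title{An effective branching mechanism for critical spatial branching processes.\\ The exact range of the Yaglom law in pushed fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study critical dyadic branching Markov processes with an ergodic spine, allowing unbounded reproductive values and arbitrarily slow mixing. We attach a function $\psi$ to each such process and prove that, on large scales, the process is governed by the equation $\dot y=-\psi(y)$. This gives a necessary and sufficient condition for a Yaglom law. Under this condition the genealogy converges to the Brownian Coalescent Point Process or to a stable genealogy.

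When the branching rate is bounded away from zero, a finite reproductive variance is enough for the Brownian limit. For diffusions on the half-line, this limit occurs if and only if an explicit truncated variance is slowly varying.

For the branching Brownian motion of Schertzer and Tourniaire, the results cover every pushed front, with perturbations that need only vanish at infinity. At the transition between semipushed and fully pushed fronts, the survival probability has order $1/(t\log t)$ and the genealogy is Brownian. Finally, we give a counterexample to a conjecture of Foutel-Rodier, Schertzer and Tourniaire, and prove a corrected form of it on the half-line.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and assumptions}

Let $\xi$ be a Hunt process, possibly killed, on a locally compact separable metric space $E$, and let $r:E\to[0,\infty)$ be a bounded Borel function. Particles move as independent copies of $\xi$, and a particle located at $x$ splits into two at rate $r(x)$. Let $\cN_t$ be the population at time $t$, let $Z_t=|\cN_t|$, and let $x_v$ be the position of $v\in\cN_t$. We use $\P_x,\E_x$ for the system descending from one particle at $x$, and $\bE_x$ for the motion $\xi$. The mean semigroup is
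\[
P_tf(x):=\E_x\Big[\sum_{v\in\cN_t}f(x_v)\Big]=\bE_x\Big[e^{\int_0^tr(\xi_s)ds}f(\xi_t)\Big].
\]

\noindent\textbf{Critical regime.} The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] There are a continuous function $h:E\to(0,\infty)$ and a probability measure $m$ on $E$ such that $P_th=h$, $mP_t=m$, $m(h)=1$ and $m(r)>0$.
\item[(A2)] For each $x$, the kernel $q_t(x,dy):=h(y)P_t(x,dy)/h(x)$ converges in total variation to $\Pi(dy):=h(y)m(dy)$ as $t\to\infty$.
\item[(A3)] For each compact set $K$ and each $t>0$, there is a constant $C$ such that $\sup_KP_tf\le C\,m(f)$ for all $f\geq0$.
\end{itemize}
The function $h$ gives the \emph{reproductive values}, $m$ is the \emph{stable configuration}, and the Markov process with kernel $q_t$ is the \emph{spine}. The function $h$ may be unbounded, and (A2) asks for neither a rate nor uniformity in $x$. We set $\P_m:=\int m(dx)\P_x$ and
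\[
\frac{\Sigma^2}{2}:=m(rh^2)\in(0,\infty].
\]

\begin{ex}[Branching diffusions]\label{ex:diff}
Let $\xi$ be an elliptic diffusion with generator $\mathcal G$ on a domain of $\R^d$, killed at the boundary, and let $r\not\equiv0$. As in \cite{FST}, suppose that $\mathcal G+r$ is product $L^1$ critical in the sense of \cite[Chapter 4]{Pinsky}, with an integrable adjoint ground state. Then (A1) holds. The spine is a positive recurrent elliptic diffusion, which gives (A2). For (A3), enlarge $K$ so that $m(K)>0$ and apply the parabolic Harnack inequality:
\[
\sup_KP_tf\le C\inf_KP_{2t}f\le C\,m(f)/m(K).
\]
\end{ex}

\begin{ex}[The half-line]\label{ex:half}
Let $E=(0,\infty)$ and let $\xi$ have generator $\frac12\partial_{xx}+b\,\partial_x$, killed on leaving $E$. The functions $b$ and $r\not\equiv0$ are continuous on $[0,\infty)$. Suppose that
\[
\tfrac12h''+bh'+rh=0,\qquad h(0)=0,
\]
has a solution which is positive on $E$ and such that $(h+h^2)e^{2\int_0^xb}$ is integrable. Take for $m$ the probability density proportional to $he^{2\int_0^xb}$, and normalise $h$ by $m(h)=1$. The spine has generator $f\mapsto(\Pi f')'/(2\Pi)$ and scale function
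\[
S(x):=\int_1^x\frac{dy}{\Pi(y)}.
\]
Since $\Pi(x)\asymp x^2$ near $0$ and $\Pi$ is integrable, $S$ maps $E$ onto $\R$. The spine is therefore positive recurrent, and (A1)--(A3) hold as in Example \ref{ex:diff}.
\end{ex}

\begin{ex}[Pushed fronts]\label{ex:front}
Let $W:[0,\infty)\to(-1,\infty)$ be continuous, with $W(x)\to0$ as $x\to\infty$. Let $\lambda_1^\infty$ be the top of the spectrum of $\frac12\partial_{xx}+\frac12W$ on $L^2(0,\infty)$, with a Dirichlet condition at $0$. The front is \emph{pushed} if $\lambda_1^\infty>0$. The essential spectrum being $(-\infty,0]$, $\lambda_1^\infty$ is then an eigenvalue, with a positive eigenfunction $v_1\in L^2$. Set
\[
\beta:=\sqrt{2\lambda_1^\infty},\qquad\mu:=\sqrt{1+\beta^2},\qquad\alpha_W:=\frac{\mu+\beta}{\mu-\beta}>1 .
\]
The branching Brownian motion (BBM) with drift $b=-\mu$ and branching rate $r=(1+W)/2$ is a case of Example \ref{ex:half}, with $h\propto e^{\mu x}v_1$ and $m\propto e^{-\mu x}v_1$. It is \emph{semipushed} if $\alpha_W<2$ and \emph{fully pushed} if $\alpha_W>2$. The model of Schertzer and Tourniaire \cite{ST} is the case where $W$ is non-negative, $C^1$ and supported in $[0,1]$.
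\end{ex}

\subsection{Main results}\label{sec:results}

Fix a compact set $K$ that the spine hits almost surely from every starting point. Any compact set with $m(K)>0$ will do: by (A2) it is hit with probability at least $\Pi(K)$ from every point, hence with probability one. On the half-line we take $K=\{1\}$. Let $\mathcal L$ be the set of particles that are the first of their lineage to enter $K$, stopped at their entrance time.

\begin{definition}[Effective branching mechanism]\label{def:psi}
For $0\le\theta\le\theta_0:=1/\max_Kh$, set
\[
\phi_\theta(x):=1-\E_x\Big[\prod_{v\in\mathcal L}\big(1-\theta h(x_v)\big)\Big],\qquad\psi(\theta):=m(r\phi_\theta^2).
\]
Let $y_t(\theta)$ be the solution of $\dot y=-\psi(y)$, $y_0=\theta$, and let $\theta_t:=y_t(\theta_0)$.
\end{definition}

The first result needs nothing beyond (A1)--(A3).

\begin{theorem}[Reduction to one dimension]\label{thm:red}
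Let $f\ge0$ be in $L^1(m)$, and let $t_\theta\to\infty$ as $\theta\to0$. Uniformly in $t\ge t_\theta$,
\[
\E_x\Big[1-\exp\Big(-\theta\sum_{v\in\cN_t}f(x_v)\Big)\Big]=h(x)\,y_t\big(\theta m(f)\big)+o(\theta),
\]
both in $L^1(m)$ and locally uniformly in $x$.
\end{theorem}

The survival probability also feels small families that stay away from $K$. Let $\eps(t)$ be the $\P_m$-probability that some particle alive at time $t$ has a lineage that never entered $K$. Consider the conditions
\begin{equation}\tag{$H_{d}$}\label{Hd}
\inf_{t>0}\theta_{2t}/\theta_t>0,
\end{equation}
\begin{equation}\tag{$H_{e}$}\label{He}
\eps(t)=o(\theta_t)\quad\text{as }t\to\infty .
\end{equation}
The doubling condition \eqref{Hd} holds whenever $\psi$ is regularly varying at $0$ with index larger than $1$. The escape condition \eqref{He} will be verified in Corollary \ref{cor:finite} and Theorem \ref{thm:half}.

\begin{theorem}[Kolmogorov estimate]\label{thm:kolm}
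Assume \eqref{Hd}. Then $\liminf_{t}\P_x(Z_t>0)/\theta_t\ge h(x)$ for all $x$. Moreover, $\P_m(Z_t>0)\sim\theta_t$ if and only if \eqref{He} holds, and in that case
\[
\theta_t^{-1}\,\P_x(Z_t>0)\to h(x)\qquad\text{in $L^1(m)$ and locally uniformly.}
\]
\end{theorem}

Let $d_t(v,w)$ be the time back to the most recent common ancestor of $v,w\in\cN_t$. The size, the genealogy and the configuration of the population are recorded in the marked metric measure space
\[
M_t:=\Big[\cN_t,\ \frac{d_t}{t},\ \theta_t\sum_{v\in\cN_t}\delta_{(v,x_v)}\Big].
\]
For $\alpha\in(1,2]$, let $\cT_\alpha$ be the $\alpha$-stable genealogy of depth $1$ with independent marks of law $m$; see Section \ref{sec:limit}. The space $\cT_2$ is the marked Brownian Coalescent Point Process (CPP), whose total mass is a standard exponential variable.

\begin{theorem}[Yaglom law and genealogies]\label{thm:yaglom}\leavevmode
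\begin{enumerate}
\item[(i)] Suppose that $\psi$ is regularly varying at $0$ with index $\alpha\in(1,2]$ and that \eqref{He} holds. Under $\P_m$ and under every $\P_x$, conditionally on $\{Z_t>0\}$, $M_t$ converges in distribution to $\cT_\alpha$ in the marked Gromov-weak topology. In particular, $\theta_tZ_t$ converges to a variable $Y>0$ with
\begin{equation}\label{eq:Y}
\E[1-e^{-\lambda Y}]=(1+\lambda^{1-\alpha})^{-1/(\alpha-1)}.
\end{equation}
\item[(ii)] Conversely, let $\P$ be $\P_m$ or one of the $\P_x$. Suppose that, conditionally on $\{Z_t>0\}$, the ratio $Z_t/\E[Z_t\,|\,Z_t>0]$ converges in distribution to a limit that is not almost surely $0$. Then $\psi$ is regularly varying with an index in $(1,2]$, and the index is $2$ if the limit is exponential. If $\P=\P_m$ and the limit has no atom at $0$, then \eqref{He} holds as well.
\end{enumerate}
\end{theorem}

Thus the hypotheses of (i) are necessary and sufficient for a positive Yaglom limit under $\P_m$. We now make them explicit.

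\begin{cor}[Finite variance]\label{cor:finite}
Assume that $\inf r>0$. Then $t\,\P_x(Z_t>0)\to2h(x)/\Sigma^2$ for all $x$, the limit being $0$ if $\Sigma^2=\infty$. If $\Sigma^2<\infty$, then $\theta_t\sim2/(\Sigma^2t)$, \eqref{He} holds, and $M_t$ converges to the marked Brownian CPP conditionally on survival.
\end{cor}

On the half-line, the relevant quantity is the variance truncated in the natural scale of the spine,
\[
B(s):=\int_{\{S\le s\}}r\,h^2\,dm,\qquad s\in\R .
\]
For $\gamma>0$, let $w$ be the $[0,1]$-valued solution of $w''=2\gamma s^{\gamma-1}w^2$ on $(0,\infty)$ with $w(0)=1$. Set
\[
\kappa_\gamma:=-\tfrac12w'(0),\qquad\kappa_0:=1,\qquad c_\gamma:=\Big(\frac{1+\gamma}{\kappa_\gamma}\Big)^{1+\gamma}.
\]
Thus $c_0=1$. For $\gamma=1$ we have $w(s)=(1+s/\sqrt3)^{-2}$ and $c_1=12$.

\begin{theorem}[The half-line]\label{thm:half}
In Example \ref{ex:half}, assume that $\inf r>0$.
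\begin{enumerate}
\item[(i)] Condition \eqref{Hd} implies \eqref{He}.
\item[(ii)] If $B$ is regularly varying at infinity with index $\gamma\ge0$, then Theorem \ref{thm:yaglom}(i) applies with $\alpha=1+\frac1{1+\gamma}$, and
\[
\P_x(Z_t>0)\sim h(x)\,\theta_t\sim\frac{c_\gamma\,h(x)}{t\,B(t)} .
\]
\item[(iii)] Fix $x>0$. Conditionally on survival, $Z_t/\E_x[Z_t\,|\,Z_t>0]$ converges to an exponential variable if and only if $B$ is slowly varying. In that case the genealogy converges to the marked Brownian CPP.
\end{enumerate}
\end{theorem}

\begin{cor}[All pushed fronts]\label{cor:front}
In Example \ref{ex:front}, Theorem \ref{thm:half}(ii) applies with $\gamma=(\mu-3\beta)^+/(2\beta)$, that is, with $\alpha=\alpha_W\wedge2$. A pushed front therefore has an exponential Yaglom law and a Brownian genealogy exactly when $\alpha_W\ge2$.

If moreover $W$ is integrable and $\alpha_W\le2$, then $\Lambda:=\lim_{x\to\infty}h(x)\Pi(x)^{1+\gamma}$ exists in $(0,\infty)$, and
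\[
\frac{\P_x(Z_t>0)}{h(x)}\sim\theta_t\sim
\begin{cases}
\dfrac{\sqrt2}{\Lambda\,t\log t},&\alpha_W=2,\\[3mm]
\dfrac{4\beta\gamma\,c_\gamma}{\Lambda(2\beta)^\gamma}\;t^{-1/(\alpha_W-1)},&1<\alpha_W<2.
\end{cases}
\]
\end{cor}

Foutel-Rodier, Schertzer and Tourniaire \cite[Conjecture 1.1]{FST} predict that a product $L^1$ critical branching diffusion has an $\alpha$-stable scaling limit, with time scale $N$ and population size $N^{1/(\alpha-1)}$, as soon as
\begin{equation}\label{eq:tail}
m(h\ge z)\sim c\,z^{-\alpha}\quad\text{as }z\to\infty,\qquad\alpha\in(1,2).
\end{equation}
The next result shows that the tail has to be weighted by the branching rate.

\begin{proposition}\label{prop:conj}
Let $\alpha\in(1,2)$, and consider Example \ref{ex:half}.
\begin{enumerate}
\item[(i)] Take $r(x)=(1+\frac\alpha2)/(1+x^2)$ and $b(x)=-x\,r(x)$. Then \eqref{eq:tail} holds, but $\liminf_tt\,\P_x(Z_t>0)>0$ and $\E_x[Z_t\,|\,Z_t>0]=O(t)$. The conjecture fails for this process.
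\item[(ii)] If $\inf r>0$ and $z\mapsto m(r\mathbf 1_{\{h\ge z\}})$ is regularly varying with index $-\alpha$, then Theorems \ref{thm:kolm} and \ref{thm:yaglom}(i) apply with this $\alpha$. In particular, if $\inf r>0$, $r$ has a limit at infinity and \eqref{eq:tail} holds, then the conjectured convergence holds, with $\theta_t\sim c'\,t^{-1/(\alpha-1)}$.
\end{enumerate}
\end{proposition}

\subsection{Comparison with previous work}

The closest results are those of \cite{ST} and \cite{FST}, which concern Example \ref{ex:front} with a non-negative, smooth and compactly supported $W$. Schertzer and Tourniaire \cite{ST} proved the Kolmogorov estimate, the Yaglom law and the convergence to the marked Brownian CPP for $\alpha_W>2$. Their three main theorems are the special case of Corollary \ref{cor:finite} obtained by replacing $t$ by $tN$. For $1<\alpha_W<2$, convergence to the stable genealogy is proved in \cite{FST}, following the work of Tourniaire \cite{Tou} on the population size. In both \cite{ST} and \cite{FST}, the domain is cut off and moments of all orders are computed from estimates specific to the model. The new parts of Corollary \ref{cor:front} are the transition $\alpha_W=2$, which neither paper covers, and the removal of the assumptions on the sign, smoothness and support of $W$. An extension to some exponentially decaying $W$ was anticipated in \cite[Remark 1]{ST}; no rate of decay turns out to be needed.

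General Kolmogorov and Yaglom theorems \cite{Powell,HHKW,HKMPR} and invariance principles \cite{Powell,FR,HP} are known when $h$ is bounded and the mean semigroup converges uniformly. Stable limits produced by a heavy-tailed offspring law are obtained in \cite{RSS,CKM}. Foutel-Rodier \cite[Remark 1]{FR} conjectured, for discrete-time processes, that $\Sigma^2<\infty$ can replace the boundedness of $h$. Corollary \ref{cor:finite} proves the continuous-time dyadic counterpart of this, for the genealogy at a fixed horizon and $\inf r>0$. Theorem \ref{thm:yaglom} is a spatial version of Slack's theorem for Galton--Watson processes and of its converse \cite{Slack1,Slack2}.

Several ingredients come from earlier work. Stopping lineages on a set of types is the reduction used for multitype trees by Miermont \cite{Mie} and, with infinitely many types and finite variance, by de Raph\'elis \cite{dR}. Integrating the survival probability against $m$ is the starting point of the Kolmogorov estimates in \cite{HHKW,ST}, and $L^1$ contraction is a standard tool for semilinear equations. The description of genealogies by reduced trees goes back to \cite{FS,Yak}. Condition \eqref{He} plays the role of the tail condition on lifetimes for age-dependent processes \cite{Gold}. The rescaling in Section \ref{sec:half} is a nonlinear variant of Kasahara's argument for Krein strings \cite{Kas}. The new ingredients are the mechanism of Definition \ref{def:psi} and Lemma \ref{lem:comp}, which together replace the cut-off, the spectral analysis and the moments.

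We do not treat non-local branching or the convergence of the whole family tree. Pulled fronts, studied for $W\equiv0$ in \cite{BBS,MS}, are not covered by Example \ref{ex:front}. We also leave open whether, for $\alpha<2$, the regular variation of $\psi$ forces that of $B$.

\subsection{Notation}

We write $\|\cdot\|$ for the norm of $L^1(m)$, $m(f;A)$ for $m(f\mathbf 1_A)$, and $\bar r$ for $\sup r$. Functions on $E$ vanish at the cemetery unless stated otherwise. The constant $C$ may change from line to line. We use the standard properties of regularly varying functions, including Karamata's theorem, as in \cite[Chapter 1]{BGT}.

\section{Outline of the proof}

\subsection{The limiting genealogies}\label{sec:limit}

A marked metric measure space is a triple $[X,d,\nu]$, where $(X,d)$ is complete and separable and $\nu$ is a finite measure on $X\times E$. The marked Gromov-weak topology is metrised by the marked Gromov--Prokhorov distance; see \cite{DGP} and \cite[Sections 2.1 and 7.1]{ST}.

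Let $\alpha\in(1,2]$ and $\rho:=1/(\alpha-1)$. The \emph{reduced tree} \cite{FS,Yak} starts from one individual at time $0$. At time $s<1$, each individual branches at rate $1/(1-s)$, with offspring generating function $z\mapsto\rho\,((1-z)^\alpha-1+\alpha z)$. Let $R_s$ be the number of individuals at time $s$. On the time scale $-\log(1-s)$ this is a homogeneous branching process, and $p=\E[1-(1-z)^{R_s}]$ solves $\dot p=\rho\,(p-p^\alpha)$. Hence
\begin{equation}\label{eq:R}
\E\big[1-(1-z)^{R_s}\big]=\big(s+(1-s)z^{1-\alpha}\big)^{-\rho}.
\end{equation}
The martingale $(1-s)^\rho R_s$ converges as $s\uparrow1$, and by \eqref{eq:R} its limit $Y$ satisfies \eqref{eq:Y}. The same limit, taken in each subtree, defines a measure $\vartheta$ on the set $X$ of infinite lines of descent. Two lines that separate at time $s$ are put at distance $d=1-s$, and
\[
\cT_\alpha:=[X,d,\vartheta\otimes m].
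\]
Up to normalisation, this is the limit considered in \cite{FST}. A \emph{copy of depth $s$} of $\cT_\alpha$ is obtained by multiplying distances by $s$ and masses by $s^\rho$. Given $R_s$, the subtrees born at time $s$ are independent copies of depth $1-s$. For $\alpha=2$, $R_s$ is geometric and $Y$ is exponential. This is the decomposition of the Brownian CPP \cite{Pop} at its atoms higher than $1-s$, so $\cT_2$ is the marked CPP with parameters $(1,m)$ of \cite{ST}.

\subsection{The loss of mass}

For $f:E\to[0,1]$, define the nonlinear semigroup
\[
V_tf(x):=1-\E_x\Big[\prod_{v\in\cN_t}(1-f(x_v))\Big].
\]
If $u=V_tf$, the mass $a(t)=m(u(t))$ satisfies $\dot a=-m(ru^2)$. When $f$ is small, the ergodicity of the spine shows that $u$ is close to $ah$ in $L^1(m)$. This does not determine $m(ru^2)$, which may be carried by distant regions where $u$ is far from $ah$.

Lemma \ref{lem:comp} resolves this difficulty. If $u$ is close to $\theta h$ on the compact set $K$ alone, then the \emph{time integral} of $m(ru^2)$ is close to that of $\psi(\theta)$. The error is bounded by an $L^1$ distance at the initial time and does not grow with the length of the interval, so no relaxation time has to be estimated. Theorem \ref{thm:red} follows in Section \ref{sec:red}. Section \ref{sec:surv} passes from small initial data to $f=1$, Section \ref{sec:mmm} builds the genealogy one level at a time, and Section \ref{sec:half} computes $\psi$ on the half-line.

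\section{The effective branching mechanism}\label{sec:red}

\subsection{Preliminaries}

Decomposing at the first branching time gives the usual mild equation
\begin{equation}\label{eq:mild}
V_tf=P_tf-\int_0^tP_{t-s}\big(r(V_sf)^2\big)ds .
\end{equation}
Integrating against $m$, we obtain
\begin{equation}\label{eq:mass}
\|P_tf-V_tf\|=m(f)-m(V_tf)=\int_0^tm\big(r(V_sf)^2\big)ds .
\end{equation}
The inequality $\prod(1-g_i)-\prod(1-f_i)\le\sum(f_i-g_i)^+$, for numbers in $[0,1]$, yields
\begin{equation}\label{eq:contr}
V_tf-V_tg\le P_t(f-g)^+,\qquad\|V_tf-V_tg\|\le\|f-g\| .
\end{equation}
Write $h_\theta:=(\theta h)\wedge1$. We have $V_th_\theta\le h_\theta$, so $V_th_\theta$ is non-increasing in $t$. By dominated convergence,
\begin{equation}\label{eq:small}
\|\theta h-h_\theta\|=o(\theta),\qquad m(h_\theta^2)=o(\theta)\qquad(\theta\to0).
\end{equation}
Let $\eta(s):=\int\Pi(dx)\|q_s(x,\cdot)-\Pi\|_{TV}$, which tends to $0$ by (A2). Since $P_sg=h\,q_s(g/h)$,
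\begin{equation}\label{eq:mix}
\|P_sg-m(g)h\|\le A\,\eta(s)\qquad\text{if }0\le g\le Ah .
\end{equation}
Approximating $f$ by $f\wedge Ah$, we deduce that
\begin{equation}\label{eq:PF}
\|P_sf-m(f)h\|\to0\quad\text{as }s\to\infty,\qquad\text{for all }f\ge0\text{ in }L^1(m).
\end{equation}
By (A3), this convergence is also locally uniform. The next lemma allows the same passage for $V_t$.

\begin{lemma}\label{lem:smooth}
On each compact set, $|V_1g-\theta h|\le C\|g-\theta h\|+o(\theta)$ as $\theta\to0$, uniformly over $g:E\to[0,1]$.
\end{lemma}
\begin{proof}
By \eqref{eq:contr} and (A3), $|V_1g-V_1h_\theta|\le C\|g-h_\theta\|\le C\|g-\theta h\|$. By \eqref{eq:mild},
\[
0\le\theta h-V_1h_\theta\le P_1(\theta h-h_\theta)+\bar r\int_0^1P_s(h_\theta^2)ds .
\]
The integral over $[0,\delta]$ is at most $\delta\theta h$. For $s\ge\delta$, (A3) gives $P_s(h_\theta^2)=P_\delta P_{s-\delta}(h_\theta^2)\le C_\delta\,m(h_\theta^2)$. We conclude with (A3) and \eqref{eq:small}, letting $\delta\to0$ last.
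\end{proof}

\subsection{Stopping on a compact set}

Let $\tau:=\inf\{t\ge0:\xi_t\in K\}$ and $P^K_tf(x):=\bE_x[e^{\int_0^tr(\xi_s)ds}f(\xi_t);\tau>t]$. Our choice of $K$ means that $P^K_th\downarrow0$ pointwise. The many-to-one formula and optional stopping give
\begin{equation}\label{eq:line}
\E_x\Big[\sum_{v\in\mathcal L}h(x_v)\Big]=h(x)-\lim_{t\to\infty}P_t^Kh(x)=h(x).
\end{equation}
Note also that $\phi_\theta=\theta h$ on $K$.

\begin{lemma}\label{lem:FK}
Let $u(t)=V_tf$, $D(t)=u(t)-\phi_\theta$ and $c(t)=r\,(u(t)+\phi_\theta)$. Then
\begin{equation}\label{eq:FK}
D(t,x)=\bE_x\Big[\exp\Big(\int_0^{t\wedge\tau}\big(r(\xi_s)-c(t-s,\xi_s)\big)ds\Big)D(t-t\wedge\tau,\xi_{t\wedge\tau})\Big].
\end{equation}
Moreover,
\begin{equation}\label{eq:stat}
\theta h-\phi_\theta=P^K_t(\theta h-\phi_\theta)+\int_0^tP^K_s(r\phi_\theta^2)ds=\int_0^\infty P^K_s(r\phi_\theta^2)ds .
\end{equation}
\end{lemma}
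\begin{proof}
Follow the initial particle up to the minimum of $t\wedge\tau$ and its branching time. By the strong Markov and branching properties, both $g=1-u$ and $g=1-\phi_\theta$, taken equal to $1$ at the cemetery, satisfy
\[
g(t,x)=\bE_x\Big[e^{-\int_0^{t\wedge\tau}r(\xi)}g(t-t\wedge\tau,\xi_{t\wedge\tau})+\int_0^{t\wedge\tau}e^{-\int_0^sr(\xi)}r(\xi_s)g(t-s,\xi_s)^2ds\Big].
\]
Since $r(1-\phi_\theta)^2-r(1-u)^2=(2r-c)D$, subtraction gives a linear equation for $D$ with bounded coefficients. Iterating it yields \eqref{eq:FK}.

For $f=0$, \eqref{eq:FK} and Duhamel's formula give
\[
\phi_\theta(x)=\bE_x\Big[e^{\int_0^{t\wedge\tau}r(\xi)}\phi_\theta(\xi_{t\wedge\tau})\Big]-\int_0^tP^K_s(r\phi_\theta^2)(x)ds .
\]
The function $\theta h$ satisfies the same identity without the last term, and agrees with $\phi_\theta$ on $K$. This proves the first equality in \eqref{eq:stat}. The second follows from $P_t^Kh\to0$, since $0\le\phi_\theta\le\theta h$ by \eqref{eq:line}.
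\end{proof}

\begin{lemma}\label{lem:psi}
On $(0,\theta_0]$, $\psi$ is positive, $\psi(\theta)/\theta$ is non-decreasing and $\psi(\theta)/\theta^2$ is non-increasing. As $\theta\downarrow0$,
\[
\phi_\theta/\theta\uparrow h,\qquad\|\phi_\theta-\theta h\|=o(\theta),\qquad\psi(\theta)=o(\theta),\qquad\psi(\theta)/\theta^2\uparrow\Sigma^2/2 .
\]
\end{lemma}
\begin{proof}
The map $\theta\mapsto1-\prod_{\mathcal L}(1-\theta h(x_v))$ is concave, vanishes at $0$, and has slope $\sum_{\mathcal L}h(x_v)$ there. By \eqref{eq:line}, $0<\phi_\theta\le h_\theta$ and $\phi_\theta/\theta\uparrow h$. With \eqref{eq:small} and monotone convergence, this gives everything except the monotonicity of $\psi(\theta)/\theta$.

Let $\theta'<\theta$, $e:=\phi_{\theta'}/\theta'-\phi_\theta/\theta\ge0$ and $g:=r\phi_\theta^2/\theta-r\phi_{\theta'}^2/\theta'$. By \eqref{eq:stat},
\[
\int_0^tm(P_s^Kg)ds=m(e)-m(P_t^Ke)\ge0 .
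\]
The measure $mP_s^K$ is bounded by $\mathbf 1_{K^c}m$, and its total mass tends to $m(K^c)$ as $s\to0$, by right-continuity of the paths. Dividing by $t$ and letting $t\to0$, we get $m(g;K^c)\ge0$. On $K$, $g=(\theta-\theta')rh^2\ge0$. Hence $m(g)\ge0$.
\end{proof}

In particular $\psi$ is locally Lipschitz, and $y_t(\theta)$ is well defined, positive, and decreases to $0$.

\begin{lemma}[Comparison of mass losses]\label{lem:comp}
Let $f:E\to[0,1]$, $\theta\le\theta_0$ and $T<\infty$.
\begin{enumerate}
\item[(i)] If $V_tf\le\theta h$ on $K$ for all $t\le T$, then $m(f)-m(V_Tf)\le T\psi(\theta)+m((f-\phi_\theta)^+)$.
\item[(ii)] If $V_tf\ge\theta h$ on $K$ for all $t\le T$, then $m(f)-m(V_Tf)\ge T\psi(\theta)-m((\phi_\theta-f)^+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the notation of Lemma \ref{lem:FK}. In case (i), $D\le0$ on $[0,T]\times K$. By \eqref{eq:FK}, for $t\le T$,
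\[
D(t,x)\le\bar D(t,x):=\bE_x\Big[\exp\Big(\int_0^t\big(r(\xi_s)-c(t-s,\xi_s)\big)ds\Big)(f-\phi_\theta)^+(\xi_t)\Big].
\]
Duhamel's formula reads $\bar D(T)=P_T(f-\phi_\theta)^+-\int_0^TP_{T-t}(c\bar D)(t)\,dt$. Integrating against $m$ and using $\bar D(T)\ge0$, we find $\int_0^Tm(c\bar D)dt\le m((f-\phi_\theta)^+)$. Since $cD=ru^2-r\phi_\theta^2$ and $c\ge0$, \eqref{eq:mass} gives
\[
m(f)-m(V_Tf)-T\psi(\theta)=\int_0^Tm(cD)dt\le m((f-\phi_\theta)^+).
\]
For (ii), apply the same argument to $-D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

\begin{proposition}\label{prop:flat}
As $\theta\to0$, uniformly in $t\ge0$, we have $V_th_\theta=y_t(\theta)h+o(\theta)$, in $L^1(m)$ and locally uniformly.
\end{proposition}
\begin{proof}
Put $u(t)=V_th_\theta$ and $a(t)=m(u(t))$. We first show that, uniformly in $t\geq0$,
\begin{equation}\label{eq:flat}
u(t)=a(t)h+o(\theta)\qquad\text{in $L^1(m)$ and locally uniformly.}
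\end{equation}
Fix $s>0$. For $t\le s$, \eqref{eq:mass} and \eqref{eq:small} give $\|u(t)-\theta h\|=o(\theta)$. For $t\ge s$, apply \eqref{eq:mass}, \eqref{eq:small} and \eqref{eq:mix} to $u(t-s)\le h_\theta$ to get
\[
\|u(t)-a(t-s)h\|\le\theta\eta(s)+o(\theta).
\]
For any real $a'$, $\|u(t)-a(t)h\|\le2\|u(t)-a'h\|$. Since $s$ is arbitrary, \eqref{eq:flat} holds in $L^1(m)$. For $t\ge1$, the locally uniform statement follows from Lemma \ref{lem:smooth} and $a(t-1)-a(t)=o(\theta)$. For $t\le1$, it follows from $u(1)\le u(t)\le\theta h$.

It remains to compare $a(t)$ with $y_t(\theta)$. The function $a$ is continuous and non-increasing, and $a(0)=\theta-o(\theta)$. For $\lambda\in(0,1]$, the times at which these two functions reach $\lambda\theta$ are
\[
T(\lambda):=\inf\{t:a(t)\le\lambda\theta\},\qquad J(\lambda):=\int_{\lambda\theta}^\theta\frac{dz}{\psi(z)} .
\]
Note that $T(1)=0$. Fix $\lambda$ and $0<\delta<\lambda/2$, and suppose that $T(\lambda)<\infty$. By \eqref{eq:flat}, for small $\theta$ and all times between $T(\lambda)$ and $T(\lambda-\delta)$,
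\[
(\lambda-2\delta)\theta h\le u\le(\lambda+\delta)\theta h\quad\text{on }K .
\]
Let $f=u(T(\lambda))$, so that $\|f-\lambda\theta h\|=o(\theta)$. By Lemma \ref{lem:psi}, both $m((f-\phi_{(\lambda+\delta)\theta})^+)$ and $m((\phi_{(\lambda-2\delta)\theta}-f)^+)$ are $o(\theta)$. Lemma \ref{lem:comp} now shows that $T(\lambda-\delta)<\infty$ and that
\[
\frac{(\delta-o(1))\,\theta}{\psi((\lambda+\delta)\theta)}\le T(\lambda-\delta)-T(\lambda)\le\frac{(\delta+o(1))\,\theta}{\psi((\lambda-2\delta)\theta)} .
\]
The increment $J(\lambda-\delta)-J(\lambda)$ obeys the same bounds. By Lemma \ref{lem:psi}, the ratio of the two denominators is at most $(\frac{\lambda+\delta}{\lambda-2\delta})^2$. Summing over a subdivision of $[\lambda,1]$, and letting $\theta$ and then the mesh tend to $0$, we get $T(\lambda)\sim J(\lambda)$ for every $\lambda\in(0,1)$.

Since $\psi$ is increasing, $J(\lambda-\delta)\ge(1+\delta)J(\lambda)$. Taking $\delta=1/n$, we deduce that for small $\theta$,
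\[
J\big(\tfrac{j+1}n\big)<T\big(\tfrac jn\big)<J\big(\tfrac{j-1}n\big),\qquad2\le j\le n-1 .
\]
Both $a(t)$ and $y_t(\theta)$ are monotone with values in $[0,\theta]$, so $|a(t)-y_t(\theta)|\le3\theta/n$ for all $t\ge0$.
\end{proof}

Theorem \ref{thm:red} is the case $f_\theta=1-e^{-\theta f}$ of the following statement.

\begin{proposition}\label{prop:red}
Let $f\ge0$ be in $L^1(m)$, and let $f_\theta:E\to[0,1]$ satisfy $\|f_\theta-\theta f\|=o(\theta)$. If $t_\theta\to\infty$, then uniformly in $t\ge t_\theta$,
\[
V_tf_\theta=y_t(\theta m(f))\,h+o(\theta)\qquad\text{in $L^1(m)$ and locally uniformly.}
\]
\end{proposition}
\begin{proof}
Fix $s$. By \eqref{eq:contr}, \eqref{eq:mass} and dominated convergence,
\[
\|V_sf_\theta-\theta P_sf\|\le\|f_\theta-\theta f\|+m((\theta f-1)^+)+\bar r\int_0^sm\big((\theta P_{s'}f\wedge1)^2\big)ds'=o(\theta).
\]
Hence $\|V_sf_\theta-h_{\theta m(f)}\|\le\theta\|P_sf-m(f)h\|+o(\theta)$. By \eqref{eq:contr} and Proposition \ref{prop:flat}, the same bound holds for $\|V_tf_\theta-y_{t-s}(\theta m(f))h\|$, uniformly in $t\ge s$. Replacing $y_{t-s}$ by $y_t$ costs at most $s\psi(\theta m(f))=o(\theta)$. Letting $s\to\infty$ and using \eqref{eq:PF} gives the result in $L^1(m)$. Lemma \ref{lem:smooth}, applied to $V_{t-1}f_\theta$, makes it locally uniform.
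\end{proof}

\section{Survival probability}\label{sec:surv}

From now on,
\[
u(t,x):=\P_x(Z_t>0)=V_t1(x),\qquad a(t):=m(u(t)),\qquad\bar a(t):=\sup_K\frac{u(t)}h .
\]
Let $u^K(t,x)$ be the $\P_x$-probability that some lineage is alive at time $t$ without having entered $K$, so that $\eps(t)=m(u^K(t))$. All these functions are non-increasing in $t$.

\subsection{Step 1. A recursive upper bound}

\begin{lemma}\label{lem:upper}
We have $a(t)\to0$ and $\bar a(t)\le Ca(t-1)$. As $t\to\infty$, uniformly in $s\ge0$ and $s'\ge1$,
\begin{equation}\label{eq:upper}
(a\vee\bar a)(t+s+s')\le\theta_{s'}+o(\bar a(t))+C\eps(s).
\end{equation}
\end{lemma}
\begin{proof}
The limit $u_\infty=\lim_tu(t)$ is a fixed point of every $V_s$. By \eqref{eq:mass}, $m(ru_\infty^2)=0$ and $P_su_\infty=u_\infty$ in $L^1(m)$. By \eqref{eq:PF}, $u_\infty=m(u_\infty)h$ almost everywhere, and $m(r)>0$ forces $m(u_\infty)=0$. The bound on $\bar a$ follows from $u(t)\le P_1u(t-1)$ and (A3).

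Suppose that the process is alive at time $t+s$. Then either some lineage has avoided $K$ up to time $s$, or some particle of $\mathcal L$ has descendants $t$ time units after entering $K$. A union bound and \eqref{eq:line} give $u(t+s)\le u^K(s)+\bar a(t)h$, and therefore $u(t+s)\le u^K(s)+h_{\bar a(t)}$. By \eqref{eq:contr},
\[
u(t+s+s')\le V_{s'}h_{\bar a(t)}+P_{s'}u^K(s).
\]
We conclude with Proposition \ref{prop:flat} and (A3), noting that $y_{s'}(\bar a(t))\le\theta_{s'}$ for large $t$.
\end{proof}

\subsection{Step 2. Proof of Theorem \ref{thm:kolm}}

The function $t\mapsto\theta_t$ is convex. Under \eqref{Hd} we thus have $t|\dot\theta_t|\le2\theta_{t/2}\le p\,\theta_t$ for some constant $p$, so that
\begin{equation}\label{eq:potter}
\theta_t\le\theta_s\le(t/s)^p\,\theta_t,\qquad0<s\le t .
\end{equation}
We will use the following consequence twice. If $g\ge0$ is bounded, $A>1$ and $M\geq0$, then
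\begin{equation}\label{eq:rec}
g(At)\le o(g(t))+(M+o(1))\theta_t\quad\Longrightarrow\quad\limsup_{t\to\infty}g(t)/\theta_t\le A^pM .
\end{equation}
Indeed, $z(t)=g(t)/\theta_t$ is locally bounded and satisfies $z(At)\le o(1)z(t)+A^pM+o(1)$. It is therefore bounded, and the claim follows.

\begin{proof}[Proof of Theorem \ref{thm:kolm}]
For fixed $\delta>0$, Proposition \ref{prop:flat} and \eqref{eq:potter} give
\[
u(t)\ge V_th_{\theta_{\delta t}}=\theta_{(1+\delta)t}\,h+o(\theta_t).
\]
Letting $\delta\to0$, we obtain the pointwise lower bound and $m((\theta_th-u(t))^+)=o(\theta_t)$. Consequently,
\begin{equation}\label{eq:equiv}
\limsup_ta(t)/\theta_t\le1\iff a(t)\sim\theta_t\iff\|u(t)-\theta_th\|=o(\theta_t).
\end{equation}
By Lemma \ref{lem:smooth}, these conditions imply that $u(t)/\theta_t\to h$ locally uniformly.

Suppose that they hold. Since $u^K(2t)\le P^K_tu(t)$,
\[
\eps(2t)\le\|u(t)-\theta_th\|+\theta_t\,m(P_t^Kh)=o(\theta_t),
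\]
which gives \eqref{He}. Conversely, assume \eqref{He}. Taking $s=s'=t$ in \eqref{eq:upper} and applying \eqref{eq:rec}, we get $\bar a(t)=O(\theta_t)$. We then apply \eqref{eq:upper} with the times $\delta t$, $\delta t$ and $(1-2\delta)t$, to get $a(t)\le\theta_{(1-2\delta)t}+o(\theta_t)$. By \eqref{eq:potter}, letting $\delta\to0$ gives the first condition in \eqref{eq:equiv}.
\end{proof}

\subsection{Step 3. Finite variance}

\begin{lemma}\label{lem:L2}
If $r\ge r_0>0$, then
\[
a(t)\le\frac1{r_0t},\qquad m\big(u^K(2t)^2\big)\le\frac{\eps(t)}{r_0t},\qquad\eps(t)=o(1/t).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:mass} and Jensen's inequality, $\dot a\le-r_0a^2$, which gives the first bound. For $s\le t$ we have $u^K(2t)\le u^K(t+s)\le V_su^K(t)$. The second bound thus follows from \eqref{eq:mass} with $f=u^K(t)$.

Next, $u^K(3t)\le P_t^Ku^K(2t)$ and $mP_t^K\le m$. The Cauchy--Schwarz inequality and $\eps\le a$ give
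\[
\eps(3t)\le m(P^K_t1)^{1/2}\,m\big(u^K(2t)^2\big)^{1/2}\le\frac{m(P_t^K1)^{1/2}}{r_0t}.
\]
Finally, $m(P_t^K1)\le A\,m(P_t^Kh)+m((1-Ah)^+)$ for every $A>0$, so $m(P_t^K1)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
The derivative of $1/\theta_t$ is $\psi(\theta_t)/\theta_t^2$, so $t\theta_t\to2/\Sigma^2$ by Lemma \ref{lem:psi}. If $\Sigma^2<\infty$, then $\psi$ is regularly varying with index $2$ and Lemma \ref{lem:L2} gives \eqref{He}. The result follows from Theorem \ref{thm:kolm} and from Theorem \ref{thm:yaglom}(i), proved in the next section. If $\Sigma^2=\infty$, Lemmas \ref{lem:upper} and \ref{lem:L2} give $a(3t)\le\theta_t+o(1/t)=o(1/t)$, and (A3) yields $u(t,x)=o(1/t)$.
\end{proof}

\section{Convergence of metric spaces}\label{sec:mmm}

\subsection{Proof of Theorem \ref{thm:yaglom}(i)}

Let $\psi$ be regularly varying with index $\alpha\in(1,2]$, and let $\rho=1/(\alpha-1)$. By Karamata's theorem, $I(\theta):=\int_\theta^{\theta_0}dz/\psi(z)\sim\rho\,\theta/\psi(\theta)$ is regularly varying with index $1-\alpha$. Since $I(\theta_t)=t$ and $I(y_s(\theta))=I(\theta)+s$, we have, for $s,\lambda>0$ and as $t\to\infty$,
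\begin{equation}\label{eq:RV}
\frac{t\,\psi(\theta_t)}{\theta_t}\to\rho,\qquad\frac{\theta_{st}}{\theta_t}\to s^{-\rho},\qquad\frac{y_{st}(\lambda\theta_t)}{\theta_t}\to U_s(\lambda):=(s+\lambda^{1-\alpha})^{-\rho}.
\end{equation}
We set $U_s(0)=0$. In particular \eqref{Hd} holds, and Theorem \ref{thm:kolm} applies under \eqref{He}.

Fix $n\ge1$. We record the genealogy at the multiples of $t/n$ by nested point measures. Let $\mathbb S_1$ be the space of finite measures on $E$, and let $\mathbb S_{k+1}$ be the space of finite point measures on $\mathbb S_k$. With the weak topology, these are Polish spaces. Define
\[
\Xi^1_t:=\theta_t\sum_{v\in\cN_{t/n}}\delta_{x_v},\qquad\Xi^{k+1}_t:=\sum_v\delta_{\Xi^k_t(v)} .
\]
The second sum runs over the $v\in\cN_{t/n}$ that have descendants at time $(k+1)t/n$, and $\Xi^k_t(v)$ is the variable $\Xi_t^k$ of the subtree issued from $v$. Define $\Xi^k$ in the same way from a copy of $\cT_\alpha$ of depth $k/n$. By Section \ref{sec:limit}, $\Xi^1=n^{-\rho}Ym$, and $\Xi^{k+1}$ has $R_{1/(k+1)}$ atoms, which are independent copies of $\Xi^k$.

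\begin{proposition}\label{prop:levels}
Assume \eqref{He}. For all $k\ge1$, under $\P_m$ and every $\P_x$, conditionally on $\{Z_{kt/n}>0\}$, $\Xi^k_t$ converges in distribution to $\Xi^k$.
\end{proposition}
\begin{proof}
It suffices to prove that the Laplace functionals converge for bounded continuous test functions $g\ge0$ \cite[Theorem 4.11]{Kal}. The following computations hold under $\P_x$ and, after integration, under $\P_m$.

For $k=1$, Theorems \ref{thm:red} and \ref{thm:kolm} and \eqref{eq:RV} give
\[
\E_x\big[1-e^{-\Xi_t^1(g)}\,\big|\,Z_{t/n}>0\big]\to n^{-\rho}\,U_{1/n}(m(g))=\E\big[1-e^{-n^{-\rho}Ym(g)}\big].
\]
Assume the claim for $k$. Let $g$ be a test function on $\mathbb S_k$, and set
\[
f_t(x):=\E_x\big[1-e^{-g(\Xi^k_t)};\,Z_{kt/n}>0\big],\qquad z:=\E\big[1-e^{-g(\Xi^k)}\big].
\]
By the induction hypothesis and Theorem \ref{thm:kolm}, $f_t/\theta_t\to(k/n)^{-\rho}zh$ pointwise. These functions are dominated by $u(kt/n)/\theta_t$, which converges in $L^1(m)$. They therefore converge in $L^1(m)$ as well. The branching property and Proposition \ref{prop:red} now give
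\begin{align*}
\E_x\big[1-e^{-\Xi^{k+1}_t(g)}\,\big|\,Z_{(k+1)t/n}>0\big]=\frac{V_{t/n}f_t(x)}{u((k+1)t/n,x)}
&\to\Big(\frac{k+1}n\Big)^\rho\,U_{1/n}\big((k/n)^{-\rho}z\big)\\
&=\Big(\frac1{k+1}+\frac k{k+1}z^{1-\alpha}\Big)^{-\rho}.
\end{align*}
By \eqref{eq:R}, the limit equals $\E[1-e^{-\Xi^{k+1}(g)}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yaglom}(i)]
An element of $\mathbb S_n$ is a finite tree with $n$ levels, whose leaves (level $1$) carry finite measures on $E$. Put two distinct leaves at distance $(k-1)/n$ when their lowest common ancestor has level $k$. This defines a marked metric measure space. The resulting map $\Gamma_n$ is continuous, since convergent finite point measures eventually have the same number of atoms, and these atoms converge.

The space $\Gamma_n(\Xi^n_t)$ is the image of $M_t$ under the map sending a particle to its ancestor at time $t-t/n$, masses and marks being kept. This map changes distances by at most $1/n$. Hence the marked Gromov--Prokhorov distance between $M_t$ and $\Gamma_n(\Xi_t^n)$ is at most $1/n$. The same is true of $\cT_\alpha$ and $\Gamma_n(\Xi^n)$. The result follows from Proposition \ref{prop:levels}, letting $t\to\infty$ and then $n\to\infty$.
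\end{proof}

\begin{rem}\label{rem:csbp}
Regular variation alone, without \eqref{He}, gives the limit of the size process. Start from $\lfloor1/\theta_N\rfloor$ particles at $x$. The joint Laplace transforms of $(\theta_NZ_{sN})_{s>0}$ are computed by composing maps of the form $g\mapsto V_{sN}(1-e^{-\lambda\theta_N}(1-g))$. By Proposition \ref{prop:red} and \eqref{eq:RV}, such a map sends $c\,\theta_Nh+o(\theta_N)$ to $U_s(\lambda+c)\theta_Nh+o(\theta_N)$. The finite-dimensional distributions thus converge to those of the continuous-state branching process with mechanism $\lambda\mapsto\rho\lambda^\alpha$, started from $h(x)$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:yaglom}(ii)}

Let $Y$ be the limit and $F(\lambda):=\E[1-e^{-\lambda Y}]$. By Fatou's lemma, $0<\E[Y]\le1$, so that $0<F(\lambda)<\lambda$ for $\lambda>0$. Set $p_t:=a(t)$ if $\P=\P_m$, and $p_t:=u(t,x)/h(x)$ if $\P=\P_x$. By \eqref{eq:PF} and (A3), $\E[Z_t\,|\,Z_t>0]\sim1/p_t$. By Lemma \ref{lem:upper} and (A3), $p_t\to0$. The map $t\mapsto u(t)$ is continuous in $L^1(m)$, being monotone with continuous mass. Hence $p_t$ is continuous for $t\ge1$, by \eqref{eq:contr} and (A3), and it takes all small positive values.

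Theorem \ref{thm:red} with $f=1$ shows that $F_t(\lambda):=y_t(\lambda p_t)/p_t\to F(\lambda)$. With $\psi_t(z):=t\,\psi(zp_t)/p_t$, the definition of $y_t$ reads
\[
\int_{F_t(\lambda)}^\lambda\frac{dz}{\psi_t(z)}=1 .
\]
By Lemma \ref{lem:psi}, $\psi_t(z)/z$ is non-decreasing and $\psi_t(z)/z^2$ is non-increasing. It follows that $\psi_t(1)$ stays bounded away from $0$ and $\infty$, and that $(\psi_t)$ is relatively compact for locally uniform convergence on $(0,\infty)$. Every limit point $\chi$ has the same monotonicity properties and satisfies
\begin{equation}\label{eq:abel}
\int_{F(\lambda)}^\lambda\frac{dz}{\chi(z)}=1,\qquad\lambda>0 .
\end{equation}

We claim that there is only one limit point. Let $\lambda\to0$ in \eqref{eq:abel} and use the monotonicity properties. If $\E[Y]<1$, we find $\chi(\lambda)\sim-\lambda\log\E[Y]$. If $\E[Y]=1$, we find $\chi(\lambda)\sim\lambda-F(\lambda)$. In both cases, the ratio of two limit points tends to $1$ at $0$. Differentiating \eqref{eq:abel} gives $\chi(F(\lambda))=F'(\lambda)\chi(\lambda)$, so this ratio is invariant under $F$. The iterates of $F$ tend to $0$, hence the ratio is identically $1$.

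Thus $\psi(z\theta)/\psi(\theta)$ converges as $\theta\to0$, for every $z>0$. So $\psi$ is regularly varying, and $\chi(z)=cz^\alpha$ for some $\alpha\in[1,2]$. If $\alpha=1$, \eqref{eq:abel} would make $F$ linear, whereas $F\le1$. Hence $\alpha>1$ and
\[
F(\lambda)=\big(c/\rho+\lambda^{1-\alpha}\big)^{-\rho}.
\]
This corresponds to an exponential law only if $\alpha=2$. If $Y$ has no atom at $0$, then $F(\infty)=1$ and $c=\rho$, that is, $t\psi(p_t)/p_t\to\rho$. Since $\psi(\theta)/\theta$ has a positive index, comparison with \eqref{eq:RV} gives $p_t\sim\theta_t$. For $\P=\P_m$, Theorem \ref{thm:kolm} then yields \eqref{He}.\qed

\section{The half-line}\label{sec:half}

\subsection{Green's function}

We work in Example \ref{ex:half}, with $K=\{1\}$. In natural scale, the spine killed on $K$ has Green's function $G(s,s')=2(|s|\wedge|s'|)\mathbf 1_{\{ss'>0\}}$ with respect to $\Pi$. Equivalently,
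\begin{equation}\label{eq:green}
\int_0^\infty P^K_tf(x)dt=h(x)\int G(S(x),S(y))f(y)\,m(dy),\qquad f\ge0 .
\end{equation}
Define $w_\theta:\R\to[0,1]$ by $\phi_\theta=\theta h\cdot(w_\theta\circ S)$. It is non-increasing in $\theta$ by Lemma \ref{lem:psi}. Equations \eqref{eq:stat} and \eqref{eq:green} give
\begin{equation}\label{eq:string}
1-w_\theta(s)=2\theta\int_0^\infty(s\wedge s')\,w_\theta(s')^2dB(s')\quad(s\ge0),\qquad\psi(\theta)=\theta^2\int_\R w_\theta^2\,dB .
\end{equation}
We read off three bounds, valid for all $s>0$:
\begin{equation}\label{eq:three}
\int_s^\infty w_\theta^2\,dB\le\frac1{2\theta s},\qquad\psi(\theta)\le\theta^2B(s)+\frac\theta{2s},\qquad1-w_\theta(s)\le\frac{2s\,\psi(\theta)}\theta .
\end{equation}
The equation for $h$ can be written
\begin{equation}\label{eq:flux}
(m\,h'/h)'=-2rm .
\end{equation}
So if $h'$ is negative at some point, it stays negative; then $h$ is bounded and $\Sigma^2<\infty$. In other words, $h$ is non-decreasing whenever $\Sigma^2=\infty$.

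\subsection{Proof of Theorem \ref{thm:half}}

\begin{proof}[Proof of (i)]
By Corollary \ref{cor:finite}, we may assume that $\Sigma^2=\infty$, so that $h$ is non-decreasing. We split $\eps(2t)$ according to whether $S\le t$ or $S>t$.

For $s\le t$, $u^K(2t)\le u^K(t+s)\le P^K_su^K(t)$. Integrating in $s$ and using \eqref{eq:green}, we get $t\,u^K(2t)\le2h|S|\,\eps(t)$. Hence
\[
m\big(u^K(2t);S\le t\big)\le\frac2t\,\Pi(|S|;S\le t)\,\eps(t)=o(\eps(t)).
\]
Here we used dominated convergence on $\{S\ge0\}$, and the fact that $|S(x)|\Pi(x)\asymp x$ near $0$.

Let $x_t:=S^{-1}(t)$. By the monotonicity of $h$, we have $m(S>t)\le\Pi(S>t)/h(x_t)$ and $B(t)\le\bar r\,h(x_t)$. Thus $m(S>t)=o(1/B(t))$. The derivative $\psi(\theta_t)/\theta_t^2$ of $1/\theta_t$ is non-decreasing in $t$. Together with \eqref{eq:three}, this gives
\[
1-\frac{\theta_t}{\theta_0}\le\frac{t\,\psi(\theta_t)}{\theta_t}\le t\theta_tB(t)+\frac12 .
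\]
Therefore $m(S>t)=o(t\theta_t)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:L2},
\[
m\big(u^K(2t);S>t\big)\le\Big(\frac{m(S>t)\,\eps(t)}{r_0t}\Big)^{1/2}=o\big(\sqrt{\theta_t\,\eps(t)}\big).
\]
Altogether $\eps(2t)\le o(\eps(t))+o(\theta_t)$, and \eqref{eq:rec} with $M=0$ gives \eqref{He}.
\end{proof}

In the next two proofs, $\sigma=\sigma(\theta)$ is defined by $\sigma B(\sigma)=1/\theta$. It is continuous in $\theta$ and tends to infinity as $\theta\to0$.

\begin{proof}[Proof of (ii)]
If $B$ is bounded, this is Corollary \ref{cor:finite}. Otherwise, let $\hat w_\theta(s):=w_\theta(\sigma s)$, and let $\hat B_\theta$ be the measure on $[0,\infty)$ with distribution function $(B(\sigma s)-B(0))/B(\sigma)$. As $\theta\to0$, $\hat B_\theta$ converges vaguely to $\nu_\gamma(ds):=\gamma s^{\gamma-1}ds$ if $\gamma>0$, and to $\nu_0:=\delta_0$ if $\gamma=0$. By \eqref{eq:string} and \eqref{eq:three},
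\[
1-\hat w_\theta(s)=2\int(s\wedge s')\,\hat w_\theta^2\,d\hat B_\theta,\qquad\int_A^\infty\hat w_\theta^2\,d\hat B_\theta\le\frac1{2A},\qquad\frac{\sigma\psi(\theta)}\theta=\int\hat w_\theta^2\,d\hat B_\theta+o(1).
\]
In particular $\int\hat w_\theta^2\,d\hat B_\theta\le3/2$, and the $\hat w_\theta$ are $3$-Lipschitz. The tail bound allows us to pass to the limit in the integrals. Every locally uniform limit point $w$ is thus a $[0,1]$-valued solution of
\[
1-w(s)=2\int(s\wedge s')\,w(s')^2\,\nu_\gamma(ds').
\]
For $\gamma=0$, this means $w\equiv1$. For $\gamma>0$, it gives $w''=2\gamma s^{\gamma-1}w^2$ and $w(0)=1$. This problem has at most one $[0,1]$-valued solution, because the absolute difference of two solutions is convex, bounded and zero at $0$. In both cases $\int w^2d\nu_\gamma=\kappa_\gamma>0$, and so
\[
\psi(\theta)\sim\kappa_\gamma\,\theta/\sigma(\theta).
\]
Since $\sigma$ is regularly varying with index $-1/(1+\gamma)$, $\psi$ is regularly varying with index $1+1/(1+\gamma)$, and $\rho=1+\gamma$. By part (i), Theorems \ref{thm:kolm} and \ref{thm:yaglom}(i) apply. Finally, \eqref{eq:RV} gives $\sigma(\theta_t)\sim\kappa_\gamma t/(1+\gamma)$. Inserting this into $\theta_t=1/(\sigma B(\sigma))$ yields $\theta_t\sim c_\gamma/(tB(t))$.
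\end{proof}

\begin{proof}[Proof of (iii)]
If $B$ is slowly varying, apply (ii) with $\gamma=0$. Conversely, suppose that the limit is exponential. By Theorem \ref{thm:yaglom}(ii), $\ell(\theta):=\psi(\theta)/\theta^2=\int w_\theta^2\,dB$ is slowly varying. By \eqref{eq:three}, $\ell(\theta)\le\frac32B(\sigma)$. For small $\theta$ and $0<s\le2\sigma$, it follows that
\[
1-w_{\theta/16}(s)\le\frac{\ell(\theta/16)}{4B(\sigma)}\le\frac38+o(1)\le\frac12 .
\]
Fix $A>1$. Using $w_{\theta/16}\ge w_{A\theta}$ and \eqref{eq:three} once more,
\[
\frac{B(2\sigma)-B(\sigma)}4\le\int_\sigma^\infty w_{\theta/16}^2\,dB\le\int_\sigma^\infty w_{A\theta}^2\,dB+\ell(\theta/16)-\ell(A\theta)\le\Big(\frac1{2A}+o(1)\Big)B(\sigma).
\]
Hence $B(2\sigma)/B(\sigma)\to1$. Being monotone, $B$ is slowly varying.
\end{proof}

\subsection{Proof of Corollary \ref{cor:front} and Proposition \ref{prop:conj}}

\begin{proof}[Proof of Corollary \ref{cor:front}]
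The assumptions on $W$ give $\inf r>0$ and $r(x)\to\frac12$. We use two classical facts on the equation $v''=(\beta^2-W)v$; see \cite[Chapters X and XI]{Hart}. If $W\to0$, a positive square-integrable solution satisfies $v'/v\to-\beta$. If $W$ is also integrable, then $e^{\beta x}v(x)$ has a positive finite limit.

The first fact gives $\Pi'/\Pi\to-2\beta$ and $(h\Pi)'/(h\Pi)\to\mu-3\beta$. By l'H\^opital's rule, $S\sim1/(2\beta\Pi)$, so $S(x+y)/S(x)\to e^{2\beta y}$. Recall that $B(S(x))=\int_0^xrh\Pi$. There are three cases.
\begin{itemize}
\item If $\mu<3\beta$, then $B$ is bounded.
\item If $\mu=3\beta$, then $(rh\Pi)(x+y)/(rh\Pi)(x)\to1$ locally uniformly in $y$. Hence $\int_x^{x+y}rh\Pi=o(\int_0^xrh\Pi)$, and $B$ is slowly varying.
\item If $\mu>3\beta$, then $B(S(x))\sim h(x)\Pi(x)/(2(\mu-3\beta))$, and $B$ is regularly varying with index $(\mu-3\beta)/(2\beta)$.
\end{itemize}
In all cases $B$ has index $\gamma$, and $1+\frac1{1+\gamma}=\alpha_W\wedge2$.

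Now let $W$ be integrable and $\mu\ge3\beta$. The limit $\Lambda$ exists because $\mu-\beta=2\beta(1+\gamma)$. If $\gamma>0$, the last case above gives $B(t)\sim\Lambda(2\beta t)^\gamma/(4\beta\gamma)$. If $\gamma=0$, then $\beta=1/\sqrt8$, $B(S(x))\sim\Lambda x/2$ and $\log S(x)\sim2\beta x$. Hence $B(t)\sim\Lambda\log t/\sqrt2$. We conclude with Theorem \ref{thm:half}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conj}]
(i) Here $h(x)\propto x$ and $m(x)\propto x(1+x^2)^{-1-\alpha/2}$. Thus $hm$ is integrable, the spine is positive recurrent, and \eqref{eq:tail} holds. However, $rh^2$ is bounded, so $\Sigma^2<\infty$ and $\theta_t\sim2/(\Sigma^2t)$. The lower bound in Theorem \ref{thm:kolm} and the convergence $\E_x[Z_t]\to h(x)$ give both claims. In particular, $Z_t/t^{1/(\alpha-1)}\to0$ in probability conditionally on survival. By Remark \ref{rem:csbp}, the scaling limit of the size process is Feller's diffusion.

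(ii) Write $\bar\nu(z):=m(r\mathbf 1_{\{h\ge z\}})$. The function $h$ is unbounded, hence non-decreasing. By \eqref{eq:flux}, the non-negative function $mh'/h=-d(1/h)/dS$ is decreasing. Its limit is $0$, since $1/h\ge0$ and $S(\infty)=\infty$. Thus $h'>0$ and $mh'/h=2\bar\nu(h)$. In the variable $z=h(x)$, we obtain
\[
\frac{dS}{dz}=\frac1{2z^2\bar\nu(z)},\qquad B(S)=-\int_0^zy^2\,d\bar\nu(y).
\]
Karamata's theorem gives
\[
S\sim\frac1{2(\alpha-1)z\bar\nu(z)},\qquad B(S)\sim\frac\alpha{2-\alpha}z^2\bar\nu(z).
\]
Therefore $B$ is regularly varying with index $\gamma=(2-\alpha)/(\alpha-1)$, and Theorem \ref{thm:half}(ii) applies. If $r$ has a positive limit and \eqref{eq:tail} holds, then $\bar\nu(z)$ is equivalent to a constant times $z^{-\alpha}$. So $tB(t)$ is equivalent to a constant times $t^{1/(\alpha-1)}$. The convergence of the size process is given by Remark \ref{rem:csbp}.
\end{proof}

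\end{document}
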